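\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\emp}{\varnothing}
\newcommand{\cell}[1]{\langle #1\rangle}

\begin{document}

\title{Comparing Thompson's groups via quasi-retractions}
\author{Claude}
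\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of Thompson's groups $F$, $T$, $V$ quasi-retract onto $F$, and which onto $T$. We show that $F$ quasi-retracts onto $T$; in particular, $T$ embeds quasi-isometrically in its subgroup $F$. Together with a theorem of Kodama, this makes $F$ and $T$ quasi-retracts of each other. We also show that $V$ quasi-retracts onto neither $F$ nor $T$, whichever embedding is used, although it contains both as undistorted subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The groups $F<T<V$ were introduced by Richard Thompson in the 1960s (see \cite{CFP}). They are easy to tell apart algebraically: $F$ is torsion-free and has no non-abelian free subgroup, while $T$ and $V$ are simple and contain both torsion and free subgroups. Their large-scale geometries are much harder to compare. All three groups are of type $F_\infty$ \cite{Brown}, both $F$ and $T$ have quadratic Dehn function \cite{Guba,Mig}, and the recent proof that $F$ is non-amenable \cite{OAI} shows that amenability does not separate them either.

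Questions about quasi-isometries of these groups go back at least to Bridson, who asked whether $F$ is quasi-isometric to $F\times\Z$ (see \cite{Bur}). They led to a series of results on undistorted subgroups \cite{Bur,BCS,BCST}. The following notion, due to Alonso \cite{Alonso}, lies between quasi-isometric embedding and quasi-isometry.

\smallskip
\noindent\emph{Quasi-retracts:} Let $G,H$ be finitely generated groups with word metrics. We say that $G$ \emph{quasi-retracts} onto $H$, or that $H$ is a \emph{quasi-retract} of $G$, if there are Lipschitz maps $i:H\to G$ and $r:G\to H$ such that $r\circ i$ is at bounded distance from the identity. Neither map need be a homomorphism. The relation is transitive, and $i$ is necessarily a quasi-isometric embedding. Finiteness properties and upper bounds on Dehn functions pass to quasi-retracts \cite{Alonso,AWP}.

\begin{qn}\label{qn-main}
Which of the groups $F$, $T$, $V$ quasi-retract onto $F$? Which of them quasi-retract onto $T$?
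\end{qn}

There are four non-trivial cases. Kodama \cite{Kod} recently settled one of them. Answering a question of Zaremsky \cite[Question 100]{OWR}, he proved that $T$ quasi-retracts onto $F$, and that $F$ quasi-retracts onto $F\times F$. He also observed that his construction does not seem to extend to $V$ \cite[Remark 3.13]{Kod}. We settle the other three cases. Our first result reverses the direction of Kodama's retraction (see Theorem~\ref{thm-FT}).

\begin{thmx}\label{thm-A}
The group $F$ quasi-retracts onto $T$. In particular, $T$ embeds quasi-isometrically in $F$.
\end{thmx}

As far as we know, the embedding is already new. It cannot come from algebra, since every homomorphism from $T$ to $F$ is trivial. Combining Theorem~\ref{thm-A} with \cite[Corollary 3.8 and Theorem 3.11]{Kod}, we obtain the following.

\begin{cor}\label{cor-mutual}
The groups $F^a\times T^b\times\Z^c$ with $a+b\geq1$ are all quasi-retracts of one another. Hence no property that passes to quasi-retracts distinguishes $F$ from $T$.
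\end{cor}

For instance, Migliorini's theorem \cite{Mig} that $T$ has quadratic Dehn function follows from Theorem~\ref{thm-A} and Guba's theorem \cite{Guba} for $F$.

For $V$ the answer is negative (see Theorem~\ref{thm-V}).

\begin{thmx}\label{thm-B}
The group $V$ quasi-retracts onto neither $F$ nor $T$.
\end{thmx}

\begin{rmk}
Theorem~\ref{thm-B} concerns all Lipschitz maps $i$, and not only the inclusions. Both $F$ and $T$ are undistorted in $V$, so no invariant that is monotone under quasi-isometric or coarse embeddings can prove it.
\end{rmk}

Section~\ref{sec-pieces} describes group elements as bracketed products, in which a generator changes only the outermost brackets. In Section~\ref{sec-deque} we bracket every interval of integers in such a way that moving either endpoint by one changes boundedly many outer brackets. Section~\ref{sec-FT} proves Theorem~\ref{thm-A}. Cutting the circle at $0$ turns an element of $T$ into two stacks, which we pad to have the same height. An element of $F$ consists of two stacks of unrelated heights, and the retraction stores the excess using the bracketings of Section~\ref{sec-deque}.

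Sections~\ref{sec-cubes} and~\ref{sec-V} prove Theorem~\ref{thm-B}. We show that a Lipschitz image of a large Hamming cube in $V$ has a large face on which the coordinates act, up to a small error, on disjoint subsets of $[0,1)$. In $V$ such subsets can be visited cheaply in any prescribed order. A quasi-retraction would then allow one to visit many points of the circle cheaply in any prescribed order, using elements of $F$ or $T$. A counting argument shows that this is impossible.

Several of our tools come from other subjects. The bracketings of Section~\ref{sec-deque} form a real-time double-ended queue, in the tradition of Leong--Seiferas \cite{LS}, with the extra requirement that its state be independent of its history. We use a symmetric variant of the skew binary stacks of Myers \cite{Myers}, and a two-parameter version of the recursive slow-down of Kaplan--Tarjan \cite{KT}. The node sets of Section~\ref{sec-pieces} describe the half-spaces of Farley's cube complexes \cite{Farley}. The choice of a face in Section~\ref{sec-cubes} is a form of coarse differentiation \cite{EFW}, carried out by Fourier analysis on the cube (compare \cite{KN}). The final count is a version of the fact that most permutations are expensive access sequences for binary search trees \cite{Wilber,BCK}.

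\section{Pieces and forests}\label{sec-pieces}

\subsection{Pieces}

\begin{defn}\label{def-piece}
A \emph{piece} is an injective map $p:[0,1)\to\R$ such that $[0,1)$ is a finite union of half-open intervals with dyadic rational endpoints, on each of which $p$ has the form $t\mapsto 2^jt+c$ with $j\in\Z$ and $c\in\Z[1/2]$. The \emph{support} of $p$ is its image. A continuous piece is called a \emph{segment}.

The \emph{halves} of $p$ are the pieces $p_0(t)=p(t/2)$ and $p_1(t)=p((1+t)/2)$. Iterating, we obtain a piece $p_w$ for every binary word $w$, with $p_\epsilon=p$ for the empty word $\epsilon$. These pieces are the \emph{nodes} of $p$, and the length of $w$ is the \emph{depth} of $p_w$. We denote the set of nodes by $\NN(p)$.

If $p,q$ have disjoint supports, then $p*q$ denotes the piece with halves $p$ and $q$. A piece is \emph{assembled} from a finite family of pieces if it is their product in some order and with some bracketing.
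\end{defn}

We also allow an \emph{empty piece} $\emp$, which has no nodes and is neutral for $*$. Let $\iota$ be the identity map of $[0,1)$. Its nodes $\iota_w$ are the \emph{standard} pieces, and we write $I_w$ for the support of $\iota_w$.

The pieces with support $[0,1)$ form the group $V$ under composition. Those that induce homeomorphisms of $\R/\Z$ form $T$, and the segments among them form $F$. For each of these groups $G$ we fix a finite symmetric generating set, and let $d_G(g,h)$ be the word length of $g^{-1}\circ h$.

\subsection{Forests and word length}

A \emph{forest} $\Phi$ is a finite set of non-empty pieces with disjoint supports. Its support and its node set $\NN(\Phi)$ are the unions of those of its elements. Two pieces are \emph{compatible} if their supports are disjoint or one is a node of the other. Any two nodes of a forest are compatible.

\begin{lemma}\label{lem-forest}
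\noindent
\begin{enumerate}
\item Let $\Phi,\Psi$ be forests with the same support. Then $\NN(\Phi)\triangle\NN(\Psi)$ is finite, and $\NN(\Phi)\cap\NN(\Psi)$ is the node set of a forest with $\#\Phi+\#(\NN(\Phi)\setminus\NN(\Psi))$ elements. Every element of $\Phi$ or $\Psi$ is assembled from elements of this forest, which we call their \emph{common refinement}.
\item Let $\MM$ be a set of pairwise compatible pieces that is closed under taking halves, and such that $\MM\triangle\NN(\iota)$ is finite. Then the maximal elements of $\MM$ form a forest with support $[0,1)$ and node set $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to finitely many exceptions, the nodes of a forest are the increasing affine maps onto the intervals $[j2^{-n},(j+1)2^{-n})$ contained in its support. This gives the finiteness in (1). Now remove the elements of $\NN(\Phi)\setminus\NN(\Psi)$ from $\NN(\Phi)$ in order of increasing depth. Each removal replaces an element of the current forest by its two halves, and (1) follows.

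In (2), each element of $\MM$ is a node of only finitely many others, and hence of a maximal one. There are finitely many maximal elements, and their supports are disjoint by compatibility. They cover $[0,1)$ because $\MM$ contains all sufficiently deep standard pieces.
\end{proof}

For pieces $p,q$ with the same support, set
$$
\rho(p,q)=\#(\NN(p)\setminus\NN(q))=\tfrac12\#(\NN(p)\triangle\NN(q)).
$$
This is a metric, and for non-empty pieces $\rho(p,q)+1$ is the least size of a family from which both $p$ and $q$ are assembled. Equivalently, $\rho(p,q)$ is the number of carets in either tree of the reduced tree pair of $p^{-1}\circ q\in V$. We shall use the known estimates for word length in the following form.

\begin{theorem}\cite{BCS,BCST,Birget}\label{thm-length}
There is a constant $C$ such that $C^{-1}\rho\le d_G\le C\rho$ for $G\in\{F,T\}$, and $C^{-1}\rho\le d_V\le C\rho\log(2+\rho)$.
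\end{theorem}

We write $p\approx q$ if $p,q$ have the same support and $\rho(p,q)$ is bounded by an absolute constant. Since $\rho(p*u,q*u)$ and $\rho(u*p,u*q)$ are at most $\rho(p,q)+1$, this relation is preserved by products with boundedly many factors. Any two bracketings of such a product are related by $\approx$, so we omit brackets where they do not matter.

\section{Bracketing an interval with two moving ends}\label{sec-deque}

For $n\in\Z$, let $e_n$ be the segment $t\mapsto n+t$. This section is devoted to the following statement.

\begin{prop}\label{prop-deque}
There are a constant $\Lambda$ and segments $D(a,b)$ with support $[a,b)$, defined for all integers $a\le b$ (with $D(a,a)=\emp$), such that for $a<b$,
\begin{align}
\rho\big(D(a,b),\ e_a*D(a+1,b)\big)&\le\Lambda,\label{eq-left}\\
\rho\big(D(a,b),\ D(a,b-1)*e_{b-1}\big)&\le\Lambda.\label{eq-right}
\end{align}
\end{prop}

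\subsection{Filling a slow loop}

We regard $\{0,\dots,n\}^2$ as a grid graph, bounded by a cycle of length $4n$.

\begin{lemma}\label{lem-fill}
For every $K\geq1$ there is $K'$ with the following property. Let $\ell\geq1$ and $n\geq K'\ell^2$. Suppose that a $K$-Lipschitz map from the boundary cycle of $\{0,\dots,n\}^2$ to $F$ is non-constant on at most $\ell$ edges. Then it extends to a $K'$-Lipschitz map of the grid.
\end{lemma}

\begin{proof}
The constants $C$ in this proof depend only on $K$. Take the ball of radius $K$ as a generating set of $F$. Starting at a corner, the given loop reads a trivial word $w$ of length at most $\ell$. Its letters occur at times $\tau_1<\tau_2<\cdots$ in $\{1,\dots,4n\}$, and it pauses at all other times. We deform it to a constant loop through $K$-Lipschitz loops, consecutive ones being at uniform distance at most $C$.

First we move the letters to the beginning. Let $n'=\lfloor n/8\rfloor$. At stage $d\in\{0,\dots,n'\}$, read the $j$-th letter at time $\lfloor(1-d/n')\tau_j+(d/n')j\rfloor$. These times increase strictly with $j$, and each moves by a bounded amount from one stage to the next. Thus the number of letters read by any given time also changes by a bounded amount.

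Next we contract $w$. The Dehn function of $F$ is quadratic \cite{Guba}, so $w$ bounds a van Kampen diagram with at most $C\ell^2$ faces and edges. Remove its faces one at a time, and then prune the remaining tree down to the base point. This turns $w$ into the empty word in at most $C\ell^2$ steps. Each step replaces a subword of bounded length by a word of bounded length with the same value. For $K'$ large, there are at most $n/8$ steps and all the words have length at most $4n$. We read each word at unit speed and then pause.

We have obtained loops $\lambda_0,\lambda_1,\dots$, where $\lambda_0$ is the given loop and $\lambda_d$ is the constant loop for $d\geq n/4$. For a grid point $x$ at distance $d$ from the boundary, let $\pi(x)$ be a boundary vertex nearest to the radial projection of $x$ from the center, and send $x$ to $\lambda_d(\pi(x))$. Radial projection is uniformly Lipschitz where $d\le n/3$, and our map is constant where $d\geq n/4$. The lemma follows.
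\end{proof}

\subsection{Cells}\label{subsec-cells}

Let $\beta_0=1$ and $\beta_{j+1}=2\beta_j+2$. Fix an integer $\nu\geq1$, to be chosen later, and put $\beta=\beta_\nu\geq2^\nu$. The intervals $[A\beta,(A+1)\beta)$, $A\in\Z$, are called \emph{blocks}, or \emph{cells of level $\nu$}. A cell $X$ of level $j\geq1$ has length $\beta_j$. We divide it, from left to right, into a unit interval $X_1$, two cells $X_2,X_3$ of level $j-1$, and a unit interval $X_4$. Unit intervals are cells of level $0$.

Each cell $X$ is the support of a segment $\cell X$, defined by
$$
\cell{[n,n+1)}=e_n,\qquad \cell X=(\cell{X_1}*\cell{X_2})*(\cell{X_3}*\cell{X_4}).
$$
Define $\sigma:\R\to\R$ by $\sigma\circ e_A=\cell{[A\beta,(A+1)\beta)}$. The operation $p\mapsto\sigma\circ p$ takes segments to segments, commutes with $*$, and preserves $\rho$.

For integers $a\le b$, let $Y_1,\dots,Y_m$ be the maximal cells contained in $[a,b)$, from left to right. Set
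\begin{align*}
P(a,b)&=\cell{Y_1}*(\cell{Y_2}*(\cdots*\cell{Y_m})),\\
Q(a,b)&=((\cell{Y_1}*\cdots)*\cell{Y_{m-1}})*\cell{Y_m}.
\end{align*}
We call a segment with support $[a,b)$ \emph{cellular} if it is assembled from $\cell{Y_1},\dots,\cell{Y_m}$.

\begin{lemma}\label{lem-cells}
Let $a<b$.
\begin{enumerate}
\item We have $P(a,b)\approx e_a*P(a+1,b)$ and $Q(a,b)\approx Q(a,b-1)*e_{b-1}$, with constants independent of $\nu$.
\item Suppose that $[a,b)$ contains at most three blocks. If $p,p',p''$ are cellular with supports $[a,b)$, $[a+1,b)$, $[a,b-1)$, then $\rho(p,e_a*p')$ and $\rho(p,p''*e_{b-1})$ are at most $8\nu+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
To pass from the maximal cells of $[a,b)$ to those of $[a+1,b)$, one deletes $Y_1$ if it is a unit interval, and otherwise replaces it by the last three of its four parts. This and the symmetric statement at $b$ give (1).

They also show that $p$ and $e_a*p'$ are both assembled from $e_a$ and the segments of the maximal cells of $[a+1,b)$. A maximal cell of an interval is either a block, or one of the four parts of a cell whose interior contains an endpoint of the interval. There are at most $2\nu$ cells of the last kind. So $[a+1,b)$ has at most $8\nu+3$ maximal cells. The same holds for $[a,b-1)$, and (2) follows.
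\end{proof}

\subsection{The recursion}

The idea is to use $P$ and $Q$ for the incomplete blocks at the two ends, and to bracket the complete blocks by $D$ itself. The complete blocks change $\beta$ times more slowly than the endpoints, so each change can be spread over $\beta$ steps. Lemma~\ref{lem-fill} allows us to do this for both ends at once.

\begin{proof}[Proof of Proposition~\ref{prop-deque}]
The constants implicit in $\approx$ below depend on neither $\nu$ nor $\Lambda$. Let $C_0$ be a bound for them, and put $\Lambda=C_0+8\nu+3$. Since $\beta\geq2^\nu$, we may choose $\nu$ so that $\beta/\Lambda^2$ exceeds any given absolute constant.

We construct $D(a,b)$, and prove \eqref{eq-left} and \eqref{eq-right}, by induction on $b-a$. Write
$$
a=A\beta-u,\qquad b=B\beta+v,\qquad 0\le u,v<\beta.
$$
If $B-A\le2$, set $D(a,b)=P(a,b)$. In particular $D(a,a+1)=e_a$ and $D(a,a+2)=e_a*e_{a+1}$. Suppose now that $B-A\geq3$. Since $B-A<b-a$, the induction hypothesis applies to $[A,B)$ and its subintervals.

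\smallskip
\noindent\textbf{The slowed-down family.} The segments with a given support form a copy of $F$, via $p\mapsto p_*^{-1}\circ p$ for any one such segment $p_*$. For $B'-A'\geq2$ we choose, once and for all, two paths in the copy belonging to $[A',B')$, parametrized by $\{0,\dots,\beta-1\}$:
\begin{align*}
\gamma_{A',B'}&\quad\text{from }D(A',B'-1)*e_{B'-1}\text{ to }D(A',B'),\\
\eta_{A',B'}&\quad\text{from }e_{A'}*D(A'+1,B')\text{ to }D(A',B').
\end{align*}
Each follows a geodesic of the Cayley graph and then stays constant. By the induction hypothesis and Theorem~\ref{thm-length}, these geodesics have length $O(\Lambda)$, which is less than $\beta$. If $B'-A'=2$, both paths are constant, with value $e_{A'}*e_{A'+1}$.

Define a map $E_{A,B}$ on the boundary of $\{0,\dots,\beta-1\}^2$ by
\begin{align*}
E_{A,B}(\beta-1,y)&=\gamma_{A,B}(y), & E_{A,B}(0,y)&=e_A*\gamma_{A+1,B}(y),\\
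E_{A,B}(x,\beta-1)&=\eta_{A,B}(x), & E_{A,B}(x,0)&=\eta_{A,B-1}(x)*e_{B-1}.
\end{align*}
These formulas agree at three corners. At $(0,0)$ they give the two bracketings of $e_A*D(A+1,B-1)*e_{B-1}$, and we take either one. The resulting loop has an absolute Lipschitz constant, and is non-constant on $O(\Lambda)$ edges. By Lemma~\ref{lem-fill} and the choice of $\nu$, it extends to the grid with an absolute Lipschitz constant. We fix such an extension, depending only on $A,B$, and set
$$
D(a,b)=P(a,A\beta)*\big((\sigma\circ E_{A,B}(u,v))*Q(B\beta,b)\big).
$$

\smallskip
\noindent\textbf{Moving the left end.} There are three cases.

Suppose that $B-A\le2$, or that $B-A=3$ and $u=0$. In the latter case $E_{A,B}(0,v)$ is assembled from $e_A,e_{A+1},e_{A+2}$. So in both cases $D(a,b)$ and $D(a+1,b)=P(a+1,b)$ are cellular, and \eqref{eq-left} follows from Lemma~\ref{lem-cells}(2).

Suppose that $B-A\geq3$ and $u\geq1$. Replacing $a$ by $a+1$ preserves $A,B,v$ and decreases $u$ by one. We have $P(a,A\beta)\approx e_a*P(a+1,A\beta)$ and $E_{A,B}(u,v)\approx E_{A,B}(u-1,v)$. Hence $D(a,b)\approx e_a*D(a+1,b)$.

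Finally suppose that $B-A\geq4$ and $u=0$. Replacing $a$ by $a+1$ turns $(A,u)$ into $(A+1,\beta-1)$. The boundary conditions give
$$
E_{A,B}(0,v)\approx e_A*E_{A+1,B}(\beta-1,v),
$$
and Lemma~\ref{lem-cells}(1) gives $\sigma\circ e_A=P(a,a+\beta)\approx e_a*P(a+1,a+\beta)$. Again $D(a,b)\approx e_a*D(a+1,b)$.

\smallskip
\noindent\textbf{Moving the right end.} The same three cases, with $v$ and $Q$ in place of $u$ and $P$, prove \eqref{eq-right}. In the last case one uses $E_{A,B}(u,0)\approx E_{A,B-1}(u,\beta-1)*e_{B-1}$.
\end{proof}

\section{A quasi-retraction from $F$ onto $T$}\label{sec-FT}

\begin{theorem}\label{thm-FT}
There are Lipschitz maps $i:T\to F$ and $r:F\to T$ with $r\circ i=\mathrm{id}_T$.
\end{theorem}

\subsection{Opening and collapsing gaps}

We begin by opening a gap at every dyadic rational in $[0,1]$. The gaps will supply the padding. For a binary word $w$, let $\widehat w$ be the word obtained by replacing each letter $1$ by $11$ and then adding the prefix $01$. Define the \emph{gaps} to be the segments
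\begin{gather*}
J_0=\iota_{00},\qquad J_1=(\iota_{10}*\iota_{110})*\iota_{111},\\
J_v=\iota_{\widehat w10}\quad\text{if $v$ is the midpoint of $I_w$}.
\end{gather*}

\smallskip
\noindent\textbf{The collapse.} Define $\kappa$ on standard pieces by
$$
\kappa(\iota)=\kappa(\iota_0)=\iota,\qquad \kappa(\iota_{\widehat w})=\iota_w,\qquad \kappa(\iota_{\widehat w1})=\iota_{w1}.
$$
Every other standard piece is supported in a gap, and we send it to $\emp$. One checks directly that
\begin{equation}\label{eq-kappa}
\kappa(p)=\kappa(p_0)*\kappa(p_1)
\end{equation}
for all standard $p$. Consequently, the non-empty images of the standard pieces of a given depth partition $[0,1)$, in their natural order. Every piece supported in $[0,1)$ is assembled from standard pieces, so $\kappa$ extends uniquely to all such pieces subject to \eqref{eq-kappa}. The extension takes segments to possibly empty segments, preserves their order, and does not increase $\rho$.

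\smallskip
\noindent\textbf{The lift.} For a non-empty segment $u$ supported in $[0,1)$, define $\widehat u$ by the rules
$$
\widehat{\iota_w}=\iota_{\widehat w},\qquad \widehat u=\widehat{u_0}*(J_{u(1/2)}*\widehat{u_1}).
$$
The rules are consistent, since $\iota_{\widehat w}=\iota_{\widehat w0}*(\iota_{\widehat w10}*\iota_{\widehat w11})$. If $u$ has support $[v,v')$, then $\widehat u$ is a segment running from the right end of $J_v$ to the left end of $J_{v'}$, and $\kappa(\widehat u)=u$. We call the two adjacent half-gaps $u^-=(J_v)_1$ and $u^+=(J_{v'})_0$ the \emph{pads} of $u$.

\subsection{The retraction}

For $f\in F$, let $2^{-a}$ and $2^{-b}$ be the slopes of $f$ near $0$ and near $1$. The \emph{entries} of $f$ are the segments
$$
p_n=f_{0^{n-a+1}1}\quad(n\geq a),\qquad q_n=f_{1^{n-b+1}0}\quad(n\geq b).
$$
Their supports partition $(0,1)$ in the order $\dots,p_{a+1},p_a,q_b,q_{b+1},\dots$. These are the two stacks of $f$.

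Define maps $\tau,\tau'$ by $\tau\circ e_{-n-1}=p_n$ and $\tau'\circ e_n=q_n$, and set
$$
p[m,n)=\tau\circ D(-n,-m),\qquad q[m,n)=\tau'\circ D(m,n),
$$
for $a\le m\le n$ and $b\le m\le n$ respectively. By Proposition~\ref{prop-deque}, for $m<n$,
\begin{equation}\label{eq-pq}
\begin{aligned}
p[m,n)&\approx p[m+1,n)*p_m\approx p_{n-1}*p[m,n-1),\\
q[m,n)&\approx q_m*q[m+1,n)\approx q[m,n-1)*q_{n-1}.
\end{aligned}
\end{equation}

For large $n$, the entries $p_n$ and $q_n$ lie in the gaps $J_0$ and $J_1$, so they collapse to $\emp$. For $h\geq\max(a,b)$ we may therefore define $Z_h(f)$ by descending induction:
$$
Z_h(f)=\kappa(q_h)*\big(Z_{h+1}(f)*\kappa(p_h)\big),\qquad Z_h(f)=\emp\ \text{ for large }h.
$$
Finally, set
$$
M_h(f)=p[a,h)*q[b,h),\qquad r_h(f)=Z_h(f)*\kappa(M_h(f)),
$$
and $r(f)=r_{\max(a,b)}(f)$.

\begin{lemma}\label{lem-r}
The map $r$ takes values in $T$ and is Lipschitz.
\end{lemma}

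\begin{proof}
The piece $r_h(f)$ is a product of the collapses of
$$
q_h,\ q_{h+1},\ \dots,\ p_{h+1},\ p_h,\ M_h(f),
$$
in this order. The non-empty ones are finitely many segments that partition $[0,1)$, listed in cyclic order. Hence $r_h(f)\in T$.

By \eqref{eq-pq}, we have $M_{h+1}(f)\approx p_h*M_h(f)*q_h$. Thus, up to $\approx$, both $r_h(f)$ and $r_{h+1}(f)$ are assembled from $\kappa(q_h)$, $Z_{h+1}(f)$, $\kappa(p_h)$ and $\kappa(M_h(f))$. This gives
\begin{equation}\label{eq-rh}
r_h(f)\approx r_{h+1}(f).
\end{equation}

Now let $\tilde f=f\circ s$ for a generator $s$. The integers $a,b$ for $\tilde f$ are the sums of those for $f$ and for $s$. Since $s$ is affine near $0$ and near $1$, our indexing ensures that there is an absolute constant $c$ such that $f$ and $\tilde f$ have the same entries $p_n$ for $n\geq a+c$, and the same entries $q_n$ for $n\geq b+c$. Boundedly many entries of $f$ and of $\tilde f$ remain. Let $R$ and $\tilde R$ be their products, in order. These have the same support, and each is the composition of $f$ with one of finitely many segments. So $R\approx\tilde R$.

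Put $h=\max(a,b)+c$. Then $Z_h(f)=Z_h(\tilde f)$, and \eqref{eq-pq} gives
$$
M_h(f)\approx p[a+c,h)*R*q[b+c,h)\approx M_h(\tilde f).
$$
Hence $r_h(f)\approx r_h(\tilde f)$. Boundedly many applications of \eqref{eq-rh} yield $r(f)\approx r(\tilde f)$, and Theorem~\ref{thm-length} completes the proof.
\end{proof}

\subsection{The embedding}

Let $g\in T$, and let $w$ be the shortest word such that $g^{-1}(0)$ is the left endpoint of $I_w$. We build $g$ from the empty piece by a sequence of \emph{attachments}. First attach $g_w$ on the right. Then, for each prefix $w'$ of $w$ in order of decreasing length, starting with the longest proper one, form $g_{w'}$ by attaching its missing half on the left or on the right. The attached pieces are segments, since none of them takes the value $0$ on $(0,1)$.

We record the attachments in a pair of segments $(X,Y)$, starting with $X=\iota_{000}$ and $Y=\iota_{111}$. For a non-empty segment $u$, put
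\begin{align*}
X\triangleleft u&=\big(X_0*(X_1*(u^-*\widehat u))\big)*u^+, & X\triangleleft\emp&=(X_0*X_{10})*X_{11},\\
u\triangleright Y&=u^-*\big(((\widehat u*u^+)*Y_0)*Y_1\big), & \emp\triangleright Y&=Y_{00}*(Y_{01}*Y_1).
\end{align*}
When $u$ is attached on the right, we replace $(X,Y)$ by $(X\triangleleft u,\ \emp\triangleright Y)$. When it is attached on the left, we replace $(X,Y)$ by $(X\triangleleft\emp,\ u\triangleright Y)$.

At any stage, the segments attached on the right cover an interval $[0,v)$, and those attached on the left cover an interval $[v',1)$. By induction, $X$ is a segment with support $[0,J_v(1/2))$, and $Y$ is a segment with support $[J_{v'}(1/2),1)$. At the end $v=v'$, so the final pair defines an element
$$
i(g)=X*Y\in F.
$$

\begin{lemma}\label{lem-i}
The map $i$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $g,\tilde g\in T$ be adjacent in the Cayley graph. Their common refinement $\Phi$ has boundedly many elements. Let $z$ be the one whose support contains $0$; the others are segments.

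If $z$ is not a segment, then it occurs as an intermediate stage in building both $g$ and $\tilde g$, and the attachments leading up to it depend only on $z$. In this case let $(X,Y)$ be the pair at that stage. If $z$ is a segment, then $z(0)=0$, so $z$ is a node of the first attached segment for both $g$ and $\tilde g$. In this case let $(X,Y)$ be the initial pair.

In both cases, boundedly many attachments remain, and each attaches a segment assembled from elements of $\Phi$. By the formulas for the lift and for $\triangleleft,\triangleright$, both $i(g)$ and $i(\tilde g)$ are assembled from the following family of bounded size: the lifts of the segments in $\Phi$, together with the nodes of a fixed bounded depth of $X$, of $Y$, and of the pads of those segments. Hence $i(g)\approx i(\tilde g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-FT}]
In view of Lemmas~\ref{lem-r} and~\ref{lem-i}, we only have to compute $r(i(g))$. At every stage $X_1$ and $Y_0$ are supported in gaps. Therefore, whether or not $u$ is empty,
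\begin{align*}
(X\triangleleft u)_{00}&=X_0, & \kappa((X\triangleleft u)_{01})&=u,\\
(u\triangleright Y)_{11}&=Y_1, & \kappa((u\triangleright Y)_{10})&=u.
\end{align*}
In particular, each attachment doubles both the slope of $X$ near $0$ and the slope of $Y$ near $1$. These slopes are initially equal, so $a=b$ for $f=i(g)$. Thus $M_a(f)=\emp$ and $r(f)=Z_a(f)$.

Let $u_1,u_2,\dots$ be the attached segments, from last to first. For the final pair we have $p_{a+j}=X_{0^j1}$ and $q_{a+j}=Y_{1^j0}$. So $(\kappa(q_{a+j}),\kappa(p_{a+j}))$ equals $(\emp,u_j)$ if $u_j$ was attached on the right, and $(u_j,\emp)$ if it was attached on the left. It equals $(\emp,\emp)$ if $j=0$ or if $j$ exceeds the number of attachments. The recursion defining $Z_a(f)$ therefore repeats the attachments that build $g$, and $r(i(g))=g$.
\end{proof}

\section{Product structure of cubes in $V$}\label{sec-cubes}

Cubes $\{0,1\}^k$ carry the uniform probability measure, and $x^j$ denotes $x$ with its $j$-th coordinate changed. A \emph{face} is obtained by fixing some of the coordinates. For $\chi:\{0,1\}^k\to\{0,1\}$, put
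$$
\widehat\chi(S)=\E\Big[\chi(x)\prod_{j\in S}(-1)^{x_j}\Big],\qquad W(\chi)=\sum_{\#S\geq2}\widehat\chi(S)^2 .
$$
We recall the theorem of Friedgut, Kalai and Naor.

\begin{theorem}\cite{FKN}\label{thm-FKN}
There is an absolute constant $C$ such that every $\chi:\{0,1\}^k\to\{0,1\}$ differs with probability at most $C\,W(\chi)$ from one of the functions $0$, $1$, $x_j$, $1-x_j$ $(1\le j\le k)$.
\end{theorem}

The goal of this section is the following approximation of cubes in $V$ by products.

\begin{prop}\label{prop-product}
For every $L$ there is $C$ such that the following holds for all large $n$. Let $N=2^n$, and let $\psi:\{0,1\}^N\to V$ satisfy $\rho(\psi(x),\psi(x^j))\le Ln$ for all $x,j$. Then there exist
\begin{itemize}
\item an integer $s\in[\sqrt n,n]$ and a face of dimension $k=2^s$, which we identify with $\{0,1\}^k$,
\item a partition of $[0,1)$ into possibly empty sets $U_0,\dots,U_k$, and
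\item a piece $y_0$ with support $U_0$, and pieces $y_j^0,y_j^1$ with support $U_j$ for $j\geq1$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item $\sum_{j\geq1}\rho(y_j^0,y_j^1)\le Ckn$.
\item If, for each $x\in\{0,1\}^k$, the element $H(x)\in V$ is assembled in any way from $y_0,y_1^{x_1},\dots,y_k^{x_k}$, then $\E\,d_V(H(x),\psi(x))\le Ckn/\log n$.
\end{enumerate}
\end{prop}

\begin{proof}
The constants $C$ depend only on $L$. For a piece $p$, let $\chi_p(x)=1$ if $p\in\NN(\psi(x))$, and $\chi_p(x)=0$ otherwise. Only finitely many of these functions are non-constant, and
\begin{equation}\label{eq-influence}
\sum_p|\chi_p(x)-\chi_p(x^j)|\le2Ln .
\end{equation}
We shall repeatedly use two facts. If $\chi_p(x)=\chi_q(x)=1$ for some $x$, then all nodes of $p$ are compatible with all nodes of $q$. If $q$ is a node of $p$, then $\chi_p\le\chi_q$.

\smallskip
\noindent\textbf{Choosing the face.} Let $W_d=\sum_p\sum_{\#S=d}\widehat{\chi_p}(S)^2$ for $d\geq1$. The identity $\sum_{S\ni j}\widehat\chi(S)^2=\frac14\P(\chi(x)\ne\chi(x^j))$ and \eqref{eq-influence} give $\sum_d dW_d\le CNn$.

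Choose a set $J$ of $k$ coordinates uniformly at random, and fix the other coordinates at random. Let $\EE(k)$ be the expected value of $\sum_pW(\chi_p|_{\mathrm{face}})$. For fixed $J$, the expected square of the Fourier coefficient of the restriction at $S'\subset J$ is $\sum_{S\cap J=S'}\widehat{\chi_p}(S)^2$. A set of size $d$ meets $J$ in at least two points with probability at most $(dk/N)^2$. Hence
$$
\EE(k)\le\sum_dW_d\min\{1,(dk/N)^2\}.
$$
Summing two geometric series, we obtain
$$
\sum_{s=0}^n2^{-s}\EE(2^s)\le\sum_dW_d\,\frac{4d}N\le Cn .
$$
Since $\sum_{\sqrt n\le s\le n}1/s\geq\frac13\log n$ for large $n$, there is an integer $s\in[\sqrt n,n]$ such that, with $k=2^s$,
\begin{equation}\label{eq-E}
\EE:=\EE(k)\le\frac{Ckn}{s\log n}.
\end{equation}
From now on we work on a $k$-dimensional face on which $\sum_pW(\chi_p)\le\EE$.

\smallskip
\noindent\textbf{The sets $U_j$.} Let $\theta_p$ be a function closest to $\chi_p$ among $0,1,x_j,1-x_j$, and let $\delta_p=\P(\chi_p\neq\theta_p)$. By Theorem~\ref{thm-FKN}, $\sum_p\delta_p\le C\EE$. Call $p$ \emph{good} if $\delta_p<1/10$. At most $C\EE$ pieces are not good.

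For $a\in\{0,1\}$, let $\DD_j^a$ be the set of good $p$ for which $\theta_p$ is the indicator function of $\{x_j=a\}$. Each such $p$ satisfies $\P(\chi_p(x)\neq\chi_p(x^j))\geq4/5$, so \eqref{eq-influence} gives $\#\DD_j^a\le Cn$. Also let
$$
\AAA=\{p:\ \E\chi_p>3/4\}.
$$
An event that prescribes at most two coordinates has probability at least $1/4>2/10$. This gives the first two of the following statements. The third holds because $2/5<\E\chi_q<3/5$ for $q\in\DD_j^a$.
\begin{enumerate}
\item[(i)] If $p\in\DD_j^a$ and $q\in\DD_l^b$, where $j\neq l$ or $a=b$, then $\chi_p(x)=\chi_q(x)=1$ for some $x$.
\item[(ii)] If $p\in\DD_j^a$ and $q\in\DD_l^b$, where $(j,a)\neq(l,b)$, then $q$ is not a node of $p$.
\item[(iii)] If $p\in\AAA$ and $q\in\DD_j^a$, then $\chi_p(x)=\chi_q(x)=1$ for some $x$, and $q$ is not a node of $p$.
\end{enumerate}
For $j\geq1$, let $U_j$ be the union of the supports of the elements of $\DD_j^0\cup\DD_j^1$. By (i) and (ii), these sets are pairwise disjoint. Let $U_0$ be the rest of $[0,1)$. By (iii), an element of $\AAA$ whose support meets $U_j$, $j\geq1$, is a node of an element of $\DD_j^0\cup\DD_j^1$. So every element of $\AAA$ is supported in one of $U_0,\dots,U_k$.

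\smallskip
\noindent\textbf{The model forests.} Put
$$
\MM(x)=\AAA\cup\bigcup_{j=1}^k\ \bigcup_{p\in\DD_j^{x_j}}\NN(p).
$$
This set is closed under taking halves, and its elements are pairwise compatible by (i), (iii) and the definition of $\AAA$. It lies between the intersection and the union of the finitely many sets $\NN(\psi(x'))$. By Lemma~\ref{lem-forest}, it is the node set of a forest $\Phi(x)$. Every element of $\MM(x)$ is supported in one of the sets $U_j$. Those supported in $U_0$ do not depend on $x$, and those supported in $U_j$, $j\geq1$, depend only on $x_j$. Therefore
$$
\Phi(x)=\Phi_0\sqcup\Phi_1^{x_1}\sqcup\dots\sqcup\Phi_k^{x_k},
$$
where $\Phi_0$ and $\Phi_j^a$ are forests with supports $U_0$ and $U_j$. Let $y_0$ and $y_j^a$ be any pieces assembled from $\Phi_0$ and $\Phi_j^a$.

We claim that a good piece $p$ belongs to $\MM(x)$ exactly when $\theta_p(x)=1$. If $\theta_p=1$, then $p\in\AAA$. If $\theta_p=0$, then $\E\chi_p<1/10$, whereas $\E\chi_q>2/5$ for all $q\in\MM(x)$. If $p\in\DD_j^a$, then $p\notin\AAA$, and the claim follows from (ii). Writing $\Delta(x)=\#(\MM(x)\triangle\NN(\psi(x)))$, we conclude that
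\begin{equation}\label{eq-Delta}
\E\Delta\le10\sum_p\delta_p\le C\EE .
\end{equation}

\smallskip
\noindent\textbf{The two estimates.} Let $n_j=\#(\NN(\Phi_j^0)\triangle\NN(\Phi_j^1))$. By the claim, a piece counted by $n_j$ either lies in $\DD_j^0\cup\DD_j^1$, or is supported in $U_j$ and is not good. Hence $\sum_jn_j\le Ckn$. By Lemma~\ref{lem-forest}, $\#\Phi(x)\le1+\Delta(x)$, so that $\sum_j\#\Phi_j^0\le2\,\E\#\Phi(x)\le Ckn$. The same lemma gives $\rho(y_j^0,y_j^1)\le\#\Phi_j^0+n_j$. This proves (1).

Changing $x_j$ changes $\Delta$ by at most $n_j+2Ln$. Together with \eqref{eq-Delta}, this shows that $\Delta(x)\le Ckn$ for every $x$. Since $k=2^s$ and $n\le s^2$, it follows that $\log(2+\Delta(x))\le Cs$. The element $H(x)$ is assembled from $\Phi(x)$, so $\rho(H(x),\psi(x))\le\Delta(x)$. Theorem~\ref{thm-length}, \eqref{eq-Delta} and \eqref{eq-E} now give
$$
\E\,d_V(H(x),\psi(x))\le Cs\,\E\Delta\le\frac{Ckn}{\log n}.\qedhere
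$$
\end{proof}

\section{Non-existence of quasi-retractions from $V$}\label{sec-V}

Throughout this section, $G$ denotes either $F$ or $T$, acting on $\R/\Z$.

\subsection{Counters}

For $f\in G$ and $v\in\R/\Z$, let $c_v(f)$ be the base $2$ logarithm of the ratio of the right and left derivatives of $f^{-1}$ at $v$. This is the usual jump cocycle. We think of $c_v$ as a counter located at $v$.

\begin{lemma}\label{lem-counter}
\noindent
\begin{enumerate}
\item There is $C$ such that $\sum_v|c_v(f)-c_v(\tilde f)|\le C\,d_G(f,\tilde f)$ for all $f,\tilde f\in G$.
\item For every $K$ there is a finite set $\BB\subset\R/\Z$ such that, if $d_G(f,\tilde f)\le K$ and $c_v(f)\neq c_v(\tilde f)$, then $v\in f(\BB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $c_v(f\circ h)=c_v(f)+c_{f^{-1}(v)}(h)$. For each $h$, the function $v\mapsto c_v(h)$ has finite support. Taking $h$ to be a generator gives (1), and letting $h$ range over the ball of radius $K$ gives (2).
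\end{proof}

\subsection{Visiting the counters in a prescribed order}

\begin{theorem}\label{thm-V}
There are no Lipschitz maps $i:G\to V$ and $r:V\to G$ such that $r\circ i$ is at bounded distance from the identity.
\end{theorem}

The strategy is as follows. We store the coordinates of a cube in counters, map the cube into $V$, and replace it by the product of Proposition~\ref{prop-product}. We then place the factors on the leaves of a binary tree in an arbitrary order. Since $r$ recovers the counters, the counter of a typical factor must change at some moment while that factor is moved from one of its two values to the other. At a suitable point of the product this happens for many factors at once. A short walk through the tree then visits all their counters in the chosen order.

\begin{proof}
Suppose that $i$ and $r$ exist, and let $n$ be large. The constants $C$ depend only on $i$ and $r$.

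\smallskip
\noindent\textbf{A cube of counters.} Fix $\alpha\in F$ with $\alpha(1/2)=1/2$ and $c_{1/2}(\alpha)=1$. Index the coordinates of $\{0,1\}^{2^n}$ by the binary words $w$ of length $n$, and define $z(x)\in F$ by
$$
z(x)_w=\iota_w\circ\alpha^{nx_w}.
$$
The counter of $z(x)$ at the midpoint of $I_w$ equals $nx_w$. Changing one coordinate moves $z(x)$ by at most $n+\rho(\iota,\alpha^n)\le Cn$ in the metric $\rho$. By Theorem~\ref{thm-length}, Proposition~\ref{prop-product} applies to $\psi=i\circ z$. We obtain a face $\{0,1\}^k$, with $k=2^s$ and $\sqrt n\le s\le n$, and pieces $y_0,y_j^0,y_j^1$. Let $v_1<\dots<v_k$ be the midpoints corresponding to the free coordinates, and write $c_j=c_{v_j}$. By Lemma~\ref{lem-counter}(1), for all $g\in V$ and $x\in\{0,1\}^k$,
\begin{equation}\label{eq-read}
\sum_j|c_j(r(g))-nx_j|\le C\big(1+d_V(g,\psi(x))\big).
\end{equation}

\smallskip
\noindent\textbf{Paths in the factors.} Let $\ell=n^3$. Call $j$ \emph{short} if $\rho(y_j^0,y_j^1)\le n^2$. By Proposition~\ref{prop-product}(1), all but $Ck/n$ indices are short. For short $j$, Theorem~\ref{thm-length} provides pieces $y_j(0),\dots,y_j(\ell)$ with support $U_j$ such that
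$$
y_j(0)=y_j^0,\qquad y_j(\ell)=y_j^1,\qquad y_j(\tau)\approx y_j(\tau+1).
$$
For the other $j$, put $y_j(\tau)=y_j^0$ for $\tau<\ell$, and $y_j(\ell)=y_j^1$.

Let $t=(t_1,\dots,t_k)$ have independent coordinates in $\{0,\dots,\ell\}$, with
$$
\P(t_j=\ell)=\tfrac12,\qquad \P(t_j=\tau)=\ell^{-2}\quad(0<\tau<\ell).
$$
Then $\P(t_j=0)\geq1/4$. Set $x_j=1$ if $t_j=\ell$, and $x_j=0$ otherwise. Thus $x$ is uniformly distributed on $\{0,1\}^k$.

\smallskip
\noindent\textbf{Placing the factors on a tree.} Let $j\mapsto w(j)$ be an arbitrary bijection from $\{1,\dots,k\}$ to the binary words of length $s$, which we regard as the leaves of a binary tree. No constant below depends on this bijection. For words $w$ of length at most $s$, define pieces $Y^w$ and $Z^w$, depending on $t$, by
\begin{align*}
Y^{w(j)}&=y_j(t_j), & Y^w&=Y^{w0}*Y^{w1},\\
Z^\epsilon&=y_0, & Z^{w0}&=Y^{w1}*Z^w,\qquad Z^{w1}=Y^{w0}*Z^w,
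\end{align*}
and set $H^w(t)=Y^w*Z^w\in V$. It is here that we use the freedom, special to $V$, to multiply pieces in any order. These elements have two properties.
\begin{enumerate}
\item[(a)] If $w,w'$ are adjacent in the tree, then $d_V(H^w(t),H^{w'}(t))\le C$. Indeed, $H^w$, $H^{w0}$ and $H^{w1}$ are all assembled from $Y^{w0},Y^{w1},Z^w$.
\item[(b)] If $j$ is short, then changing $t_j$ by one moves $H^{w(j)}(t)$ by at most $C$. Indeed, $Z^{w(j)}$ does not depend on $t_j$.
\end{enumerate}

By (a) and (b), resetting a coordinate with $0<t_j<\ell$ to $0$ moves $H^\epsilon(t)$ by at most $C(s+\ell)\le C\ell$; if $j$ is not short it has no effect. The expected number of such coordinates is at most $k/\ell$. Hence $\E\,d_V(H^\epsilon(t),H^\epsilon(\ell x))\le Ck$. By Proposition~\ref{prop-product}(2),
\begin{equation}\label{eq-close}
\E\,d_V(H^\epsilon(t),\psi(x))\le Ckn/\log n .
\end{equation}

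\smallskip
\noindent\textbf{Many counters are active at once.} Put $\phi_j(t)=c_j(r(H^{w(j)}(t)))$. Applying (a) and Lemma~\ref{lem-counter}(1) to each of the $2k-2$ edges of the tree, we obtain
$$
\sum_j|\phi_j(t)-c_j(r(H^\epsilon(t)))|\le Ck .
$$
Combined with \eqref{eq-read} and \eqref{eq-close}, this gives
$$
\sum_j\E|\phi_j(t)-nx_j|\le Ckn/\log n .
$$
For large $n$, there are therefore at least $k/2$ short indices $j$ with $\E|\phi_j(t)-nx_j|\le n/100$.

Fix such a $j$. The event $|\phi_j(t)-nx_j|\geq n/2$ has probability at most $1/50$. Its conditional probability is thus at most $2/25$ given $t_j=0$, and at most $1/25$ given $t_j=\ell$. So, with probability at least $1/2$ over the other coordinates, $\phi_j$ takes different values at $t_j=0$ and at $t_j=\ell$.

Say that a short index $j$ is \emph{active} at $t$ if $t_j<\ell$ and increasing $t_j$ by one changes $\phi_j$. Since $t_j$ takes each value with probability at least $\ell^{-2}$, each of the above indices is active with probability at least $\ell^{-2}/2$. Hence there is a point $t$ with at least
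$$
m=\lceil k/(4n^6)\rceil
$$
active indices.

Let $j_1,\dots,j_m$ be active at this $t$, listed so that the leaves $w(j_1),\dots,w(j_m)$ are in lexicographic order. Put $f_l=r(H^{w(j_l)}(t))$. By (b) and Lemma~\ref{lem-counter}(2), there is a finite set $\BB$, depending only on $r$, such that
\begin{equation}\label{eq-visit}
v_{j_l}\in f_l(\BB)\qquad(1\le l\le m).
\end{equation}
The subtree spanned by the root and our $m$ leaves has at most $\min(2^d,m)$ vertices at depth $d$. So it has at most $Cm(1+\log(k/m))\le Cm\log n$ edges. The walk through these leaves in order crosses each edge at most twice, and (a) gives
\begin{equation}\label{eq-walk}
\sum_{l<m}d_G(f_l,f_{l+1})\le Cm\log n .
\end{equation}

\smallskip
\noindent\textbf{Counting orders.} Write $h_l=f_l^{-1}\circ f_{l+1}$ and $v_{j_l}=f_l(b_l)$, with $b_l\in\BB$. By \eqref{eq-visit} and \eqref{eq-walk}, the data $(h_1,\dots,h_{m-1},b_1,\dots,b_m)$ lie in a set of size at most $n^{Cm}$, which does not depend on the bijection $j\mapsto w(j)$. These data determine the points
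$$
f_1^{-1}(v_{j_l})=h_1\circ\dots\circ h_{l-1}(b_l).
$$
Since $f_1$ preserves the cyclic order, they determine the relative order of $j_1,\dots,j_m$ up to $m$ possibilities.

We have shown that there is a fixed list of at most $n^{Cm}$ permutations of $m$ symbols with the following property. For every labelling of the $k$ leaves by $1,\dots,k$, there are $m$ leaves whose labels appear in a relative order belonging to the list. For a uniformly random labelling, however, the labels of $m$ given leaves appear in each of the $m!$ orders with equal probability. Therefore
$$
1\le\binom km\frac{n^{Cm}}{m!}\le\Big(\frac{e^2k\,n^C}{m^2}\Big)^m\le\Big(\frac{16e^2n^{C+12}}{k}\Big)^m .
$$
Since $k\geq2^{\sqrt n}$, this is false for large $n$, and the proof is complete.
\end{proof}

Our results do not decide whether $F$ and $T$ are quasi-isometric. By Corollary~\ref{cor-mutual}, an invariant that separates them cannot be one that passes to quasi-retracts.

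\begin{qn}
Are any two distinct groups in Corollary~\ref{cor-mutual} quasi-isometric?
\end{qn}

\begin{thebibliography}{BCST09}

\bibitem[Alo94]{Alonso} J.~M. Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra \textbf{95} (1994), 121--129.

\bibitem[AWP99]{AWP} J.~M. Alonso, X.~Wang and S.~J. Pride, \emph{Higher-dimensional isoperimetric (or Dehn) functions of groups}, J. Group Theory \textbf{2} (1999), 81--112.

\bibitem[Bir04]{Birget} J.-C. Birget, \emph{The groups of Richard Thompson and complexity}, Internat. J. Algebra Comput. \textbf{14} (2004), 569--626.

\bibitem[BCK03]{BCK} A.~Blum, S.~Chawla and A.~Kalai, \emph{Static optimality and dynamic search-optimality in lists and trees}, Algorithmica \textbf{36} (2003), 249--260.

\bibitem[Bro87]{Brown} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

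\bibitem[Bur99]{Bur} J.~Burillo, \emph{Quasi-isometrically embedded subgroups of Thompson's group $F$}, J. Algebra \textbf{212} (1999), 65--78.

\bibitem[BBN18]{OWR} J.~Burillo, K.-U. Bux and B.~Nucinkis (organizers), \emph{Cohomological and metric properties of groups of homeomorphisms of $\R$}, Oberwolfach Rep. \textbf{15} (2018), 1579--1633.

\bibitem[BCS01]{BCS} J.~Burillo, S.~Cleary and M.~Stein, \emph{Metrics and embeddings of generalizations of Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1677--1689.

\bibitem[BCST09]{BCST} J.~Burillo, S.~Cleary, M.~Stein and J.~Taback, \emph{Combinatorial and metric properties of Thompson's group $T$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 631--652.

\bibitem[CFP96]{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

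\bibitem[EFW12]{EFW} A.~Eskin, D.~Fisher and K.~Whyte, \emph{Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs}, Ann. of Math. (2) \textbf{176} (2012), 221--260.

\bibitem[Far05]{Farley} D.~S. Farley, \emph{Actions of picture groups on CAT(0) cubical complexes}, Geom. Dedicata \textbf{110} (2005), 221--242.

\bibitem[FKN02]{FKN} E.~Friedgut, G.~Kalai and A.~Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. \textbf{29} (2002), 427--437.

\bibitem[Gub06]{Guba} V.~S. Guba, \emph{The Dehn function of Richard Thompson's group $F$ is quadratic}, Invent. Math. \textbf{163} (2006), 313--342.

\bibitem[KT99]{KT} H.~Kaplan and R.~E. Tarjan, \emph{Purely functional, real-time deques with catenation}, J. ACM \textbf{46} (1999), 577--603.

\bibitem[KN06]{KN} S.~Khot and A.~Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. \textbf{334} (2006), 821--852.

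\bibitem[Kod26]{Kod} Y.~Kodama, \emph{Quasi-retracts of Thompson's groups $F$ and $T$}, arXiv:2612.18263, 2026.

\bibitem[LS81]{LS} B.~L. Leong and J.~I. Seiferas, \emph{New real-time simulations of multihead tape units}, J. ACM \textbf{28} (1981), 166--180.

\bibitem[Mig25]{Mig} M.~Migliorini, \emph{Thompson's group $T$ has quadratic Dehn function}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[Mye83]{Myers} E.~W. Myers, \emph{An applicative random-access stack}, Inform. Process. Lett. \textbf{17} (1983), 241--248.

\bibitem[Ope26]{OAI} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Wil89]{Wilber} R.~Wilber, \emph{Lower bounds for accessing binary search trees with rotations}, SIAM J. Comput. \textbf{18} (1989), 56--67.

\end{thebibliography}

\end{document}
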